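\documentclass{amsart}
\usepackage{amssymb}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{plain}
\newtheorem*{TheoA}{Theorem A}
\newtheorem*{TheoB}{Theorem B}
\newtheorem*{TheoC}{Theorem C}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diam}{\operatorname{diam}}

\begin{document}

\title[The weak $L_1$ endpoint for noncommuting kernels]{The weak $L_1$ endpoint for Calder\'on-Zygmund \\ operators with noncommuting kernels}
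\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hong, L\'opez-S\'anchez, Martell and Parcet proved a row/column weak type $(1,1)$ inequality for dyadic Calder\'on-Zygmund operators with noncommuting kernels, and asked whether it extends to arbitrary ones. We prove it whenever the H\"ormander integral of the kernel satisfies a Dini condition, which covers all H\"older kernels. This is the exact threshold. The inequality fails for every non-Dini modulus, and so it fails under H\"ormander's condition. For kernels with a pointwise modulus of continuity, a splitting independent of the operator exists if and only if the modulus is log-Dini. We also remove the regularity of the filtration from the inequality for martingale transforms and paraproducts, and we lower the constant for Haar shifts from exponential to linear in the complexity.
\end{abstract}

\maketitle

\section*{Introduction}

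Let $(\M,\tau)$ be a semifinite von Neumann algebra, for instance $\mathcal{B}(\ell_2)$, and equip $\A = L_\infty(\R^n) \bar\otimes \M$ with the trace $\varphi = \int \otimes \, \tau$. An $\M$-valued kernel acts on $\M$-valued functions from either side:
$$T_r f(x) = \int_{\R^n} f(y) K(x,y) \, dy, \qquad T_c f(x) = \int_{\R^n} K(x,y) f(y) \, dy.$$
By a \emph{noncommuting} CZO we mean a pair $T = (T_r,T_c)$ of bounded operators on $L_2(\A)$ with the following two properties. They are given by these formulas off the support of any compactly supported $f \in L_1(\A) \cap L_2(\A)$, and they satisfy $T_r(uf) = uT_r(f)$ and $T_c(fu) = T_c(f)u$ for $u \in \M$. We write $\|T\|$ for the larger of their two norms, and $\A_0$ for the compactly supported functions in $L_1(\A) \cap \A$.

Even for smooth kernels, $T_r$ and $T_c$ may be unbounded on $L_p(\A)$ for $p \neq 2$. The substitute for weak type $(1,1)$ proposed in \cite{HLMP} is
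\begin{equation} \tag{W} \label{W}
\inf_{f = f_r + f_c} \|T_r f_r\|_{1,\infty} + \|T_c f_c\|_{1,\infty} \lesssim \|f\|_1.
\end{equation}
Here $f \in \A_0$, and all our splittings have $f_r, f_c \in L_2(\A)$. See Remark \ref{RemL1} for general $f \in L_1(\A)$. The main theorem of \cite{HLMP} is \eqref{W} for perfect dyadic operators and cancellative Haar shifts, and Problem 1 there asks for arbitrary CZO's.

For scalar kernels, weak type $(1,1)$ on $L_1(\A)$ is due to Parcet \cite{Pa}. His proof was simplified in \cite{Ca}, and the smoothness assumption was relaxed in \cite{CCP,LX}. Hong, Wang, Wang and Xu \cite{HWWX} recently reached H\"ormander's condition for scalar convolution kernels. For general noncommuting kernels, the endpoint results we know of start from Hardy spaces. In particular, $T_c : \mathrm{H}_1^c \to L_1$ holds under H\"ormander's condition \cite{HLMP,CR}; see also \cite{CM}. This suggests that H\"ormander's condition should also be the right hypothesis for \eqref{W}. We shall see that it is not, and we shall find the right one.

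Define the \emph{H\"ormander modulus} of $K$ and its Dini integral by
$$\delta_K(t) = \sup_{y \neq y'} \int_{|x-y| \ge |y-y'|/t} \big\| K(x,y) - K(x,y') \big\|_\M \, dx, \qquad [K] = \int_0^{1/2} \delta_K(t) \, \frac{dt}{t},$$
where $0 < t \le \frac12$. H\"ormander's condition is $\delta_K(\frac12) < \infty$.

\begin{TheoA}
Every $f \in \A_0$ has a splitting $f = f_r + f_c$ such that
$$\|T_r f_r\|_{1,\infty} + \|T_c f_c\|_{1,\infty} \le c_n \big( \|T\| + [K] \big) \|f\|_1$$
for all noncommuting CZO's simultaneously.
\end{TheoA}

A \emph{modulus} is a nonzero continuous concave nondecreasing function $\omega$ on $[0,1]$ with $\omega(0) = 0$. Put $K^\top(x,y) = K(y,x)$. We call $K$ an \emph{$\omega$-kernel} if both $K$ and $K^\top$ satisfy
$$\|K(x,y)\|_\M \le \frac{1}{|x-y|^n}, \qquad \|K(x,y) - K(x,y')\|_\M \le \omega \Big( \frac{|y-y'|}{|x-y|} \Big) \frac{1}{|x-y|^n}$$
for $2|y-y'| \le |x-y|$. In that case $\delta_K(t) \lesssim \int_0^t \omega(u) \frac{du}{u}$. Thus Theorem A applies when $\int_0^1 \omega(t) \log \frac1t \, \frac{dt}{t} < \infty$, and in particular to all standard kernels. The next result shows that neither integral condition can be weakened.

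\begin{TheoB}
Let $\M = \mathcal{B}(\ell_2)$, let $n \ge 1$ and let $\omega$ be a modulus.
\begin{itemize}
\item[i)] If $\int_0^1 \omega(t) \frac{dt}{t} = \infty$, there is a noncommuting CZO with $\delta_K, \delta_{K^\top} \le \omega$ for which \eqref{W} fails.
\item[ii)] If $\int_0^1 \omega(t) \log \frac1t \, \frac{dt}{t} = \infty$, then for every $C$ there is $f \in \A_0$ with the following property. For each splitting $f = f_r + f_c$, some noncommuting CZO with an $\omega$-kernel and $\|T\| \le 1$ satisfies
$$\|T_r f_r\|_{1,\infty} + \|T_c f_c\|_{1,\infty} > C \|f\|_1.$$
\end{itemize}
\end{TheoB}

So \eqref{W} holds for all noncommuting CZO's with $\delta_K \le \omega$ exactly when $\omega$ is Dini. Taking $\omega(t) = 1/(2 + \log \frac1t)$, it fails under H\"ormander's condition in both variables, even though the splitting may depend on the operator. The kernel in i) does not obey the pointwise size bound. The kernels in ii) do, but they are chosen after the splitting. We do not decide whether a splitting adapted to $T$ can do better for pointwise bounded kernels; see the Appendix.

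Our last result is probabilistic. Let $(\A_k)_{k \ge 1}$ be a filtration of an arbitrary semifinite algebra $\A$, with conditional expectations $\E_k$, $\E_0 = 0$ and $\Delta_k = \E_k - \E_{k-1}$. Consider
$$M_\xi^c f = \sum_{k \ge 1} \xi_{k-1} \Delta_k f, \qquad \Pi_\rho^c f = \sum_{k \ge 1} d\rho_k \, \E_{k-1} f,$$
where $\xi_k \in \A_k$, $\xi_0 \in \A_1$ and $(d\rho_k)$ is a martingale difference sequence in $\A$. The row versions have the factors in the opposite order. Inequality \eqref{W} was proved for these operators in \cite{HLMP} when the filtration is regular, and Problem 6 there asks whether regularity is needed. Consider also the Haar shifts of complexity $(r,s)$ on $\R^n$, whose kernels are
$$\sum_{Q \ \mathrm{dyadic}} \ \sum_{\substack{R,S \subset Q \\ \ell(R) = 2^{-r} \ell(Q), \ \ell(S) = 2^{-s} \ell(Q)}} \alpha_{RS}^Q \, h_R(x) h_S(y), \qquad \|\alpha_{RS}^Q\|_\M \le \frac{\sqrt{|R||S|}}{|Q|}.$$
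For them \cite{HLMP} obtains the constant $2^{sn}$, while the classical argument gives order $s$.

\begin{TheoC} The following inequalities hold.
\begin{itemize}
\item[i)] For an arbitrary filtration, every $f \in L_1(\A) \cap \A$ has a splitting with
$$\|T_r f_r\|_{1,\infty} + \|T_c f_c\|_{1,\infty} \le c \, \|T\| \, \|f\|_1$$
for all $L_2$-bounded pairs $T = (M_\xi^r, M_\xi^c)$ and $T = (\Pi_\rho^r, \Pi_\rho^c)$. The constant $c$ is absolute.
\item[ii)] For each $s \ge 0$, every $f \in \A_0$ has a splitting with
$$\|T_r f_r\|_{1,\infty} + \|T_c f_c\|_{1,\infty} \le c_n (s+1) \|f\|_1$$
for all Haar shifts of complexity $(r,s)$ and all $r$.
\end{itemize}
\end{TheoC}

The splitting in Theorem A is the one used in \cite{HLMP}, which goes back to Randrianantoanina \cite{R2}. We avoid the Calder\'on-Zygmund decomposition at a fixed height and instead cut $f_c$ into column atoms of all heights. Then we enlarge each cube according to its height, as Fefferman and Soria did for the space weak $\mathrm{H}^1$ \cite{FS}; the Dini condition also comes from their work. Theorem C needs a different splitting, in which large jumps are triangulated along blocks of doubling mass. Theorem B rests on a matrix martingale for which every admissible column part has a large $L_1$ norm. Section 1 constructs the two splittings, and Sections 2, 3 and 4 prove the three theorems.

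\section{Row/column decompositions}

We treat two settings together. In the first, $(\A_k)_{k \ge 1}$ is any filtration with weak-$*$ dense union, $f \in L_1(\A) \cap \A$, and $\E_k = 0$ for $k \le 0$. In the second, $f \in \A_0$ and $(\A_k)_{k \in \Z}$ is the dyadic filtration of $\R^n$, or its subsequence along the multiples of a fixed integer. Put $f_k = \E_k f$ and $df_k = \Delta_k f$. In both settings $f = \sum_k df_k$ in $L_2$, and $\|f_k\|_\infty \to 0$ as $k \to -\infty$. Since $f$ is a combination of four positive elements and splittings can be added, \emph{we assume that $f \ge 0$ and $\|f\|_1 = 1$}.

Recall that $\|x\|_{1,\infty} = \sup_{\lambda > 0} \lambda \varphi \{ |x| > \lambda \}$. Our upper bounds come from the following standard consequence of Chebyshev's inequality: $\|x\|_{1,\infty} \lesssim 1$ provided that, for every $\ell \in \Z$,
\begin{equation} \label{crit}
x = x_1 + x_2 + x_3, \qquad \|x_1\|_2^2 \lesssim 2^\ell, \quad \|x_2\|_1 \lesssim 1, \quad \varphi \{ |x_3| > 0 \} \lesssim 2^{-\ell}.
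\end{equation}

\subsection{Cuculescu's projections}

Fix $j \in \Z$. Following \cite{Cu}, set $q_k^j = \1$ for $k$ near $-\infty$ and
$$q_k^j = q_{k-1}^j \, \chi_{[0,2^j]} \big( q_{k-1}^j f_k q_{k-1}^j \big), \qquad p_k^j = q_{k-1}^j - q_k^j.$$
Omitting the superscript, we have
\begin{equation} \label{cuc}
\begin{gathered}
q_{k-1} f_k q_{k-1} = q_k f_k q_k + p_k f_k p_k, \qquad q_k f_k q_k \le 2^j, \\
2^j \sum_k \varphi(p_k) \le \sum_k \varphi(p_k f) \le 1.
\end{gathered}
\end{equation}
We also need an estimate going back to \cite{R1}:
\begin{equation} \label{ran}
\sum_k \big\| q_k f_k q_k - q_{k-1} f_{k-1} q_{k-1} \big\|_2^2 \le 3 \cdot 2^j.
\end{equation}
To check it, put $y_k = q_k f_k q_k$. Since $\E_{k-1}(y_k + p_k f_k p_k) = y_{k-1}$, the $k$-th term equals $\|y_k\|_2^2 - \|y_{k-1}\|_2^2 + 2 \varphi(y_{k-1} p_k f_k p_k)$. Now sum over $k$ and use \eqref{cuc}.

The projections $w_k^j = \bigwedge_{i \ge j} q_k^i \in \A_k$ increase in $j$ and decrease in $k$. They equal $\1$ when $2^j \ge \|f\|_\infty$. Moreover, $w_\infty^j = \bigwedge_k w_k^j$ satisfies
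\begin{equation} \label{wtrace}
\varphi(\1 - w_\infty^j) \le 2^{1-j}.
\end{equation}

It is convenient to regard adapted sequences as elements of $\N = \bigoplus_k \A_k$, with the trace $\tr = \sum_k \varphi$. A \emph{nest} will be an increasing family $(w^j)_{j \in \Z}$ of projections in $\N$ with $w^j = \1$ for large $j$. Suppose that $x \in L_2(\N)$ satisfies $\|w^j x w^j\|_2^2 \lesssim 2^j$ for all $j$. Its triangular pieces
$$x_c^j = w^j x (w^j - w^{j-1}), \qquad x_r^j = (w^j - w^{j-1}) x w^{j-1}$$
add up to $w^j x w^j - w^{j-1} x w^{j-1}$. Hence
\begin{equation} \label{tri}
x = \sum_j (x_r^j + x_c^j), \qquad \|x_r^j\|_2^2 + \|x_c^j\|_2^2 \lesssim 2^j, \qquad w^{j-1} x_r^j = x_c^j w^{j-1} = 0.
\end{equation}

\subsection{Atoms of all heights}

In this paragraph the filtration is dyadic, and constants depend on $n$. We write $\Q_k$ for the dyadic cubes of side $2^{-k}$ and $\Q = \bigcup_k \Q_k$. Compare the following statement with the atomic decompositions of martingale Hardy spaces in \cite{CRX}.

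\begin{proposition} \label{atoms}
There is a splitting $f = f_r + f_c$ with $f_c = \sum_j a^j$ and $a^j = \sum_{Q \in \Q} a_Q^j$ in $L_2(\A)$, where $a^j = 0$ for large $j$, and there are projections $e_Q^j \in \M$, such that
\begin{itemize}
\item[i)] $a_Q^j = a_Q^j (1_Q \otimes e_Q^j)$ and $\int a_Q^j = 0$,
\item[ii)] $\|a^j\|_2^2 \lesssim 2^j$, \ $\sum_Q |Q| \tau(e_Q^j) \lesssim 2^{-j}$ \ and \ $\sum_Q \|a_Q^j\|_1 \lesssim 1$.
\end{itemize}
The same holds for $f_r$, with the projections on the left.
\end{proposition}

\begin{proof}
Take $x = (df_k)_k$ and the nest $w^j = (w_{k-1}^j)_k$. Since $f_k \le 2^n f_{k-1}$, we have $p_k^j f_k p_k^j \le 2^{n+j}$, and so $\sum_k \|p_k^j f_k p_k^j\|_2^2 \le 2^{n+j}$. Together with \eqref{cuc} and \eqref{ran}, this gives
$$\|w^j x w^j\|_2^2 \le \sum_k \|q_{k-1}^j df_k q_{k-1}^j\|_2^2 \lesssim 2^j.$$
Thus \eqref{tri} applies. The nest is predictable, so $x_c^j$ is the martingale difference sequence of some $a^j$ with $\|a^j\|_2^2 \lesssim 2^j$ and $\Delta_k(a^j) w_{k-1}^{j-1} = 0$. Let $f_c = \sum_j a^j$, and define $f_r$ from the $x_r^j$ in the same way.

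Fix $j$. The projections $\pi_k = w_{k-1}^{j-1} - w_k^{j-1} \in \A_k$ are pairwise orthogonal. We have $\Delta_i(a^j) = \Delta_i(a^j) \sum_{k < i} \pi_k$, whence $a^j = \sum_k a^j \pi_k$ and $\E_k(a^j \pi_k) = 0$. Write $\pi_k = \sum_{Q \in \Q_k} 1_Q \otimes e_Q^j$ and put $a_Q^j = a^j (1_Q \otimes e_Q^j)$. Then i) holds, and the trace bound is \eqref{wtrace}. Finally, by Cauchy-Schwarz,
$$\sum_Q \|a_Q^j\|_1 \le \Big( \sum_Q \|a_Q^j\|_2^2 \Big)^{\frac12} \Big( \sum_Q |Q| \tau(e_Q^j) \Big)^{\frac12} \lesssim 1. \qedhere$$
\end{proof}

\subsection{A Gundy decomposition of all heights}

Without regularity, the terms $p_k f_k p_k$ are controlled only in $L_1$, where triangular truncations are unbounded. The first lemma gives a replacement for these truncations. The second one extracts the large jumps as a sum of positive pieces.

\begin{lemma} \label{balanced}
Let $(w^j)$ be a nest and $0 \le D \in L_1(\N) \cap L_2(\N)$. Then $D = D_r + D_c$ with $\|D_r\|_2, \|D_c\|_2 \le \|D\|_2$ and
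$$\|w^\ell D_r\|_1, \ \|D_c w^\ell\|_1 \le 4 \tr(w^\ell D) \qquad \mbox{for all } \ell \in \Z.$$
\end{lemma}

\begin{proof}
For $b \in \Z$, let $s_b$ be the supremum of those $w^j$ with $\tr(w^j D) \le 2^b$, and let $s_b = 0$ if there are none. Then $\|s_b D s_b\|_1 \le 2^b$, and $s_b = \1$ for large $b$. Set
$$D_c = \sum_b s_b D (s_b - s_{b-1}), \qquad D_r = \sum_b (s_b - s_{b-1}) D s_{b-1}.$$
These add up to $D$, and the $L_2$ bounds follow from orthogonality. The $b$-th term of each series has $L_1$ norm at most $2^b$. If $\tr(w^\ell D) \le 2^{b_0}$, then $w^\ell \le s_{b_0}$, so only the terms with $b \le b_0$ contribute to $D_c w^\ell$ and $w^\ell D_r$. Their norms are therefore at most $2^{b_0+1}$. Take the infimum over $b_0$.
\end{proof}

\begin{lemma} \label{jumps}
Let $(w^j)$ be a nest and $0 \le y \in \N$. Suppose that for each $j$ there are orthogonal projections $p^j, q^j$, with $p^j = 0$ for large $j$, such that
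$$w^j \le p^j + q^j, \qquad q^j y q^j \le 2^j, \qquad 2^j \tr(p^j) \le 2, \qquad \tr(p^j y) \le 2.$$
Then there are $0 \le D^j \in L_1(\N) \cap L_2(\N)$, vanishing for large $j$, with
$$\|D^j\|_2^2 \lesssim 2^j, \qquad \sum_{i > j} \tr(w^j D^i) \lesssim 1, \qquad \Big\| w^j \Big( y - q^j y q^j - \sum_i D^i \Big) w^j \Big\|_2^2 \lesssim 2^j.$$
\end{lemma}

\begin{proof}
Let $u = y^{1/2}$, and let $\sigma^j$ be the supremum of the left supports of $u p^i$ for $i \ge j$. These projections decrease in $j$, and $\tr(\sigma^j) \le 2^{2-j}$. Define
$$D^j = w^j u (\sigma^{j-1} - \sigma^j) u w^j.$$
Since $(\1 - \sigma^j) u p^j = 0$, we have
\begin{equation} \label{short}
(\1 - \sigma^j) u w^j = (\1 - \sigma^j) u q^j w^j,
\end{equation}
and this operator has norm at most $2^{j/2}$. Hence $\|D^j\|_\infty \le 2^j$. The support of $D^j$ has trace at most $\tr(\sigma^{j-1})$, which proves the first estimate.

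Next, $\sum_{i > j} w^j D^i w^j = w^j u \sigma^j u w^j$ by telescoping. The trace of this operator is at most
$$\tr(p^j u \sigma^j u p^j) + \tr(q^j u \sigma^j u q^j) \le \tr(p^j y) + 2^j \tr(\sigma^j) \le 6.$$
Finally, \eqref{short} gives
$$w^j \Big( y - \sum_{i > j} D^i \Big) w^j = w^j u (\1 - \sigma^j) u w^j = w^j q^j y q^j w^j - w^j q^j u \sigma^j u q^j w^j.$$
The last term has squared $L_2$ norm at most $4^j \tr(\sigma^j) \lesssim 2^j$. Since $\sum_{i \le j} \|D^i\|_2 \lesssim 2^{j/2}$, the third estimate follows.
\end{proof}

The noncommutative Gundy decomposition of Parcet and Randrianantoanina \cite{PR} produces row and column terms which depend on the height. In the version below they are separated once for all heights. The delay of two steps will be used for Haar shifts.

\begin{proposition} \label{gundy}
There is a splitting $f = f_r + f_c$ such that, for every $\ell \in \Z$, we can write $f_c = \alpha + \beta + \gamma$ in $L_2(\A)$ with
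$$\|\alpha\|_2^2 \lesssim 2^\ell, \qquad \sum_k \|d\beta_k\|_1 \lesssim 1, \qquad d\gamma_k \, w_{k-2}^\ell = 0.$$
The same holds for $f_r$, with the projections on the left. The constants are absolute.
\end{proposition}

\begin{proof}
Take the nest $w^j = (w_{k-2}^j)_k$. By \eqref{cuc}, Lemma \ref{jumps} applies to each of
\begin{align*}
y &= (f_k)_k, & q^j &= (q_k^j)_k, & p^j &= (p_{k-1}^j + p_k^j)_k, \\
\tilde y &= (f_{k-1})_k, & \tilde q^j &= (q_{k-1}^j)_k, & \tilde p^j &= (p_{k-1}^j)_k.
\end{align*}
Call the resulting pieces $D^j$ and $\tilde D^j$. As $y - \tilde y = (df_k)_k$, the element
$$z = y - \tilde y - \sum_j (D^j - \tilde D^j)$$
lies in $L_2(\N)$. By \eqref{ran} we have $\|q^j y q^j - \tilde q^j \tilde y \tilde q^j\|_2^2 \lesssim 2^j$, so Lemma \ref{jumps} gives $\|w^j z w^j\|_2^2 \lesssim 2^j$. Decompose $z$ by \eqref{tri}, and decompose each $D^j$ and $\tilde D^j$ by Lemma \ref{balanced}. Set
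$$x_c = \sum_j \big( z_c^j + D_c^j - \tilde D_c^j \big), \qquad f_c = \sum_k \Delta_k (x_{c,k}),$$
and define $x_r$ and $f_r$ likewise. Then $x_r + x_c = (df_k)_k$, so that $f_r + f_c = f$.

Fix $\ell$. Since $z_c^j w^\ell = 0$ for $j > \ell$, we have $x_c w^\ell = A + B$ with
$$A = \sum_{j \le \ell} \big( z_c^j + D_c^j - \tilde D_c^j \big) w^\ell, \qquad B = \sum_{j > \ell} \big( D_c^j - \tilde D_c^j \big) w^\ell.$$
Here $\|A\|_2^2 \lesssim 2^\ell$ and $\|B\|_1 \le 4 \sum_{j > \ell} \tr(w^\ell D^j + w^\ell \tilde D^j) \lesssim 1$. Since $\Delta_k$ commutes with multiplication by $w_{k-2}^\ell$, we may take $d\alpha_k = \Delta_k A_k$, $d\beta_k = \Delta_k B_k$ and $d\gamma_k = \Delta_k(f_c)(\1 - w_{k-2}^\ell)$.
\end{proof}

\section{Proof of Theorem A}

Normalize $\|T\| + [K] = 1$ and use the splitting of Proposition \ref{atoms}. By symmetry it suffices to treat $T_c f_c$. Fix $\ell \in \Z$ and write $f_c = g + b$, where $g = \sum_{j \le \ell} a^j$. Then $\|T_c g\|_2^2 \lesssim 2^\ell$.

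Let $t_i = 2^{-1-i/2n}$. For $j > \ell$, let $B_Q^j$ be the ball of radius $\diam(Q)/t_{j-\ell}$ about the center $c_Q$ of $Q$. The projection
$$\zeta = \1 - \bigvee_{j > \ell} \bigvee_{Q \in \Q} 1_{B_Q^j} \otimes e_Q^j$$
satisfies
$$\varphi(\1 - \zeta) \lesssim \sum_{j > \ell} 2^{(j-\ell)/2} \sum_Q |Q| \tau(e_Q^j) \lesssim 2^{-\ell}.$$
By modularity, $T_c(a_Q^j) = T_c(a_Q^j) e_Q^j$. Therefore $T_c(a_Q^j) \zeta$ vanishes on $B_Q^j$. For $x \notin B_Q^j$, the cancellation of $a_Q^j$ gives
$$T_c(a_Q^j)(x) = \int_Q \big( K(x,y) - K(x,c_Q) \big) a_Q^j(y) \, dy.$$
Hence $\|T_c(a_Q^j) \zeta\|_1 \le \delta_K(t_{j-\ell}) \|a_Q^j\|_1$. As $\delta_K$ is nondecreasing,
$$\|T_c(b) \zeta\|_1 \le \sum_{j > \ell} \delta_K(t_{j-\ell}) \sum_Q \|a_Q^j\|_1 \lesssim \sum_{i \ge 1} \delta_K(t_i) \lesssim [K].$$
Thus $T_c f_c = T_c g + T_c(b) \zeta + T_c(b)(\1 - \zeta)$ is a decomposition as in \eqref{crit}. \qed

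\begin{remark} \label{RemL1}
Any $f \in L_1(\A)$ is a sum $\sum_{m \ge 0} f^{(m)}$ with $f^{(m)} \in \A_0$ and $\|f^{(m)}\|_1 \lesssim 4^{-m} \|f\|_1$. By Theorem A, the series $f_c = \sum_m f_c^{(m)}$ and $\sum_m T_c f_c^{(m)}$ converge in $L_{1,\infty}(\A)$, and so do their row analogues. If $T_r f_r$ and $T_c f_c$ are understood as these sums, Theorem A holds on all of $L_1(\A)$. The same applies to Theorem C.
\end{remark}

\section{Proof of Theorem B}

We work in finite matrix algebras, viewed as corners of $\mathcal{B}(\ell_2)$. Multiplying the trace by a constant does not affect \eqref{W}, so we normalize it as convenient. We may assume that $\omega(1) = 1$. Fix $C \ge 1$. Since $C$ is arbitrary, it suffices to build operators which satisfy the required bounds up to constants depending on $n$. Implicit constants in this section depend only on $n$ unless otherwise stated.

The parameters are chosen in the following order:
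\begin{itemize}
\item an integer $d = 3m \ge 6$, depending on $C$ and $\omega$;
\item an integer $p_0$, depending on $C$, $\omega$ and $d$;
\item finitely many coefficients;
\item a large integer $N$ and a finite set $V \subset \Z^n$.
\end{itemize}
None of them depends on the splitting.

\subsection{A matrix martingale}

Let $\eps = (\eps_k)_{1 \le k \le Nd}$ be independent random signs, with their natural filtration and expectation $\mathbb{E}$. Give $M_d^{\otimes N}$ its normalized trace. Let $J_i = \{ k : (i-1)d < k \le id \}$, and label by $J_i$ the basis $(\mathsf{e}_k)$ of the $i$-th copy of $\C^d$. Cut $J_i$ into three consecutive blocks of length $m$. Let $v_1, v_2, v_3$ be the unit vectors $m^{-1/2} \sum \eps_k \mathsf{e}_k$, where the sum runs over the respective block, and let $v = (v_1 + v_2 + v_3)/\sqrt3$. In the $i$-th tensor factor, put
$$P_i = v v^*, \qquad Y_i = v_2 v_1^* + v_3 v_2^* - v_3 v_1^*.$$
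Then define
$$f = d^N P_1 \cdots P_N, \qquad X_i = P_1 \cdots P_{i-1} Y_i, \qquad H_j = \sum_{i \le j} (X_i - X_i^*).$$

\begin{lemma} \label{model}
The following properties hold.
\begin{itemize}
\item[i)] $f \ge 0$, $\mathbb{E} f = \1$, and $\|df_k\|_\infty \le d^j$ for $k \le jd$.
\item[ii)] $X_i = \sum_{k \in J_i} \Delta_k X_i$ and $\sum_{k \in J_i} (\Delta_k X_i)(\Delta_k X_i)^* \le 6/d$.
\item[iii)] $\mathbb{E}(X_i^* f)$ is a projection of trace $1/3$.
\item[iv)] $\|H_j\|_\infty \le 2$.
\end{itemize}
\end{lemma}

\begin{proof}
We have $\mathbb{E}(d P_i) = \1$. Hence $\E_{jd} f = d^j P_1 \cdots P_j$, which gives i).

On the three blocks, $\Delta_k Y_i$ equals $0$, $m^{-1/2} \eps_k \mathsf{e}_k v_1^*$ and $m^{-1/2} \eps_k \mathsf{e}_k (v_2 - v_1)^*$ respectively. Thus $(\Delta_k Y_i)(\Delta_k Y_i)^* \le \frac2m \mathsf{e}_k \mathsf{e}_k^*$, and ii) follows.

A direct computation gives $Y_i v = Y_i^* v = v_2/\sqrt3$. Therefore $\mathbb{E}(X_i^* f) = \mathbb{E}(d Y_i^* P_i) = m \, \mathbb{E}(v_2 v_2^*)$, which is the projection onto the second block. It also follows that $X_i - X_i^*$ is supported on both sides by $P_1 \cdots P_{i-1}(\1 - P_i)$. These projections are pairwise orthogonal and $\|Y_i - Y_i^*\| = \sqrt3$, so iv) holds.
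\end{proof}

\subsection{Transfer to $\R^n$}

We construct boxes $I(\eps_1, \ldots, \eps_k)$ of generation $k \ge 0$, starting from $Q_0 = [0,1]^n$. Given $I = I(\eps_1, \ldots, \eps_{k-1})$, bisect it across a longest side. Shrink each half about its center so that its volume is multiplied by $1 - 1/d$. The resulting boxes are $I(\eps_1, \ldots, \eps_{k-1}, \pm 1)$.

Choose $\psi_I$ supported in $I$, odd with respect to the bisecting hyperplane and equal to $\pm 1$ on these two boxes, with $|\psi_I| \le 1$ and $\mathrm{Lip}(\psi_I) \lesssim d/\diam I$. The functions $\psi_I$ are pairwise orthogonal. Let $r_k$ be the sum of the $\psi_I$ of generation $k-1$, and let $E_k$ be the union of the boxes of generation $k$. Then $|E_k| = (1 - 1/d)^k$, and for $x \in E_k$ the box containing $x$ has label $(r_1(x), \ldots, r_k(x))$. We write $r = (r_k)_k$.

For $D \ge d$, consider the Riesz product
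\begin{equation} \label{riesz}
R_D(\eps,y) = \prod_{k \le D} \big( 1 + \eps_k r_k(y) \big) - 1 = \sum_{k \le D} 2^{k-1} \eps_k \, \psi_{I(\eps_1, \ldots, \eps_{k-1})}(y).
\end{equation}
It is supported in $y \in Q_0$. The product is a probability density both in $\eps$ and in $y \in Q_0$, and $\mathrm{Lip}(r_k) \lesssim d \, 3^k$. Hence
\begin{equation} \label{rieszb}
\begin{gathered}
\mathbb{E} |R_D(\cdot,y)| \le 2, \qquad \int |R_D(\eps,y)| \, dy \le 2, \\
\mathbb{E} |R_D(\cdot,y) - R_D(\cdot,y')| \le \sum_{k \le D} |r_k(y) - r_k(y')| \lesssim 4^D |y-y'|.
\end{gathered}
\end{equation}

Our functions will take values in $M_{Nd+1} \otimes M_d^{\otimes N}$. The first factor has matrix units $e_{kl}$, $0 \le k,l \le Nd$, and carries its usual trace. Define
$$F(y) = e_{00} \otimes \sum_{z \in V} \frac{1_{E_{Nd}}(y-z)}{|E_{Nd}|} \, f \big( r(y-z) \big).$$
Then $F \in \A_0$ and $\|F\|_1 = |V|$. With $\kappa = \omega(1/d)/\log d$, let $T^1$ have the kernel
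$$K_1(x,y) = \kappa \sum_{z \in V} \sum_{k=1}^{Nd} (e_{k0} + e_{0k}) \sum_{I \ \mathrm{of \ generation} \ k-1} \frac{\psi_I(x-z) \psi_I(y-z)}{|I|}.$$
By orthogonality, $\|T^1\| \lesssim 1$.

Suppose that $|y-y'| = t|x-y|$ with $t \le \frac12$. Only the translated boxes which contain $x$ and have diameter at least $|x-y|/2$ contribute to $K_1(x,y)$ or $K_1(x,y')$. Summing over them,
$$\|K_1(x,y)\| \lesssim \frac{1}{|x-y|^n}, \qquad \|K_1(x,y) - K_1(x,y')\| \lesssim \frac{\kappa \min(1,td)}{|x-y|^n}.$$
Integration gives $\delta_{K_1}(t) \lesssim \kappa (\log d) \min(1,td)$, and $\omega(1/d) \min(1,td) \le \omega(t)$ by concavity. Since $K_1 = K_1^\top$, it satisfies the kernel conditions of both parts of Theorem B up to constants.

\subsection{The structure of a good splitting}

Assume that $F = F_r + F_c$ satisfies
\begin{equation} \label{hyp}
\|T_r^1 F_r\|_{1,\infty} + \|T_c^1 F_c\|_{1,\infty} \le C |V|,
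\end{equation}
and put $B = 8C/\kappa \ge 1$. In the rest of this section, $\tr$ is the normalized trace on $M_d^{\otimes N}$-valued functions of $(\eps,z) \in \{\pm 1\}^{Nd} \times V$. Let $F_c^{00}$ be the $(0,0)$ entry of $F_c$, and set
$$g_k(\eps,z) = 2^{k-1} \eps_k \int \psi_{I(\eps_1, \ldots, \eps_{k-1})}(y-z) \, F_c^{00}(y) \, dy.$$
Define $h_k$ in the same way from $F_r$. Each of these is $\eps_k$ times a predictable function, and $g_k + h_k = df_k$.

Let $p \ge 1$ be an integer with $p^2 \le N$. \emph{From now on we write $j = p^2$ and $D = jd$.} For $0 \le s \le p$, put
$$L_s = d^{2j} 2^{ps}, \qquad \pi_k^s = \chi_{[0,L_s]}(|g_k|), \qquad g^s = \sum_{k \le D} g_k \pi_k^s, \qquad g^\infty = \sum_{k \le D} g_k.$$
All of these depend on $p$. The projections $\pi_k^s$ are predictable. By \eqref{riesz},
\begin{equation} \label{sample}
g^\infty(\eps,z) = \int R_D(\eps,y-z) \, F_c^{00}(y) \, dy.
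\end{equation}

\begin{lemma} \label{key}
Under \eqref{hyp}, the following estimates hold with absolute constants.
\begin{itemize}
\item[i)] $\|g^s\|_2^2 \le 2DBL_s$, and both supports of $g^\infty - g^s$ have trace at most $DB/L_s$.
\item[ii)] $\sum_{s=1}^p \|g^s - g^{s-1}\|_1 \lesssim Bjd \log d$.
\item[iii)] If $0 \le a \le \1$ does not depend on $\eps$ and $\tr(\1 - a) \le \frac{1}{12}$, then
$$\operatorname{Re} \tr(H_j g^s a) \le - \frac{j}{4} + c_0 \frac{B \log d}{\sqrt d} \, j + DB d^{-j}.$$
\end{itemize}
\end{lemma}

\begin{proof}
The sets $Z_i = E_{id} \setminus E_{(i+1)d}$ are disjoint, and $(r_1, \ldots, r_{id})$ is uniformly distributed on $Z_i$. Since $\frac14 \le (1-1/d)^d \le \frac12$, we have $|Z_i| \ge \frac12 4^{-i}$, and $|Z_i| \ge \frac18 |E_{k-1}|$ for $k \in J_i$. For $x \in Z_i$ and $k \in J_i$, the $(k,0)$ entry of $T_c^1 F_c(x+z)$ is $\kappa \, g_k(r(x),z)/|E_{k-1}|$. Therefore
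$$\Gamma(x,z) = \sum_{i \le N} \frac{1_{Z_i}(x)}{|Z_i|} \Big( \sum_{k \in J_i} |g_k(r(x),z)|^2 \Big)^{\frac12}$$
satisfies $\|\Gamma\|_{1,\infty} \le B$ for the normalized trace over $Q_0 \times V$. The same is true with $h_k^*$ in place of $g_k$, using the $(0,k)$ entries of $T_r^1 F_r$. Restricting to one $Z_i$ and one $k$, we get $\|g_k\|_{1,\infty} \le B$. Hence
$$\tr(\1 - \pi_k^s) \le B/L_s, \qquad \|g_k \pi_k^s\|_2^2 \le 2BL_s.$$
This proves i), since the $g_k \pi_k^s$ are martingale differences.

Now keep only the terms $i \le j$ in $\Gamma$, and replace $g_k$ by $g_k \pi_k^s$. Since $|g_k \pi_k^s|^2 \le |g_k|^2$, the new function still has weak $L_1$ norm at most $B$. It is also bounded by $2 \sqrt d \, 4^j L_p \le d^{7j}$. Its $L_1$ norm is therefore at most $\int_0^1 \min(d^{7j}, B/t) \, dt \lesssim Bj \log d$. The same argument applies to $(h_k \pi_k^s)^*$, because $h_k \pi_k^s h_k^* \le h_k h_k^*$ and $\|h_k \pi_k^s\|_\infty \le L_s + d^j$. Thus
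\begin{equation} \label{H1}
\sum_{i \le j} \Big\| \Big( \sum_{k \in J_i} |g_k \pi_k^s|^2 \Big)^{\frac12} \Big\|_1 + \sum_{i \le j} \Big\| \Big( \sum_{k \in J_i} |(h_k \pi_k^s)^*|^2 \Big)^{\frac12} \Big\|_1 \lesssim Bj \log d.
\end{equation}
The sum in ii) is at most $\sum_{k \le D} \|g_k \pi_k^p\|_1$, so ii) follows from \eqref{H1}.

For iii), let $X = \sum_{i \le j} X_i$ and $x_k = \Delta_k X$. Orthogonality of martingale differences and the identity $g_k = df_k - h_k$ give
\begin{align*}
\tr(H_j g^s a) = {} & \sum_{k \le D} \tr(a x_k \, g_k \pi_k^s) + \sum_{k \le D} \tr(h_k \pi_k^s \, a x_k^*) \\
& + \sum_{k \le D} \tr \big( x_k^* df_k (\1 - \pi_k^s) a \big) - \tr(X^* f a).
\end{align*}
Apply the row/column H\"older inequality on each $J_i$. By Lemma \ref{model} ii) and \eqref{H1}, the first two sums are $O(d^{-1/2} Bj \log d)$. The third is at most $D d^j B/L_s \le DB d^{-j}$ in modulus. By Lemma \ref{model} iii), $\tr(X^* f a) \ge j (\frac13 - \frac1{12}) = \frac j4$.
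\end{proof}

We now choose $d$. Under either hypothesis of Theorem B, the quantity $\omega(1/d) \sqrt d / \log^2 d$ is unbounded on the multiples of $3$. Indeed, otherwise $\omega(t) = O(t^{1/3})$ and both integrals converge. So we can fix $d$ such that $c_0 B \log d / \sqrt d \le \frac{1}{24}$.

Below, $o(j)$ refers to $p \to \infty$ with $C$ and $d$ fixed, uniformly in $N$, $V$ and the splitting. Lemma \ref{key} now gives, for $a$ as in iii) and $1 \le s \le p$,
\begin{equation} \label{summary}
\operatorname{Re} \tr(H_j g^{s-1} a) \le - \frac{5j}{24} + o(j), \qquad \frac1p \sum_{s=1}^p \|g^s - g^{s-1}\|_1 = o(j).
\end{equation}
It remains to turn this correlation with $H_j$ into a lower bound in weak $L_1$. By concavity, there is a probability measure $\nu$ on $(0,1]$ with
$$\omega(t) = \int \min(1,t/u) \, d\nu(u).$$
The hypotheses of i) and ii) mean, respectively, that $\int \log \frac1u \, d\nu = \infty$ and $\int \log^2 \frac1u \, d\nu = \infty$. We put $t_p = 4^{-dp^2} = 4^{-D}$.

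\subsection{Proof of Theorem B i)}

Take $V = \{0\}$. Since $\sum_p p^2 \nu((t_{p+1},t_p]) = \infty$, for any $p_0$ there are finitely many coefficients $0 \le c_p \le \nu((t_{p+1},t_p])$, with $p \ge p_0$, such that
\begin{equation} \label{cp}
\sum_p c_p p^2 = 300 C, \qquad \sum_p c_p \min(1,t/t_p) \le \omega(t).
\end{equation}
Choose $N \ge p^2$ for all the $p$ that occur.

We shall average over small sets of translations. Then the large values of $g_k$ stay on a small support, while bounded functions are still flattened. For $1 \le s \le p$, choose a multiset $\Theta_{p,s} \subset \{\pm 1\}^D$ of cardinality $\lceil 2^{-p/2} L_s \rceil$ on which every nontrivial character has mean at most $(4D/|\Theta_{p,s}|)^{1/2}$ in modulus. As in \cite{AR}, a random choice has this property with positive probability, by Hoeffding's inequality and a union bound over the $2^D$ characters. The symmetric operator
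$$A_{p,s} \xi(\eps) = \frac{1}{|\Theta_{p,s}|} \sum_{\theta \in \Theta_{p,s}} \xi(\theta \eps)$$
then satisfies, for matrix-valued $\xi$,
\begin{equation} \label{gap}
\|A_{p,s} \xi - \mathbb{E} \xi\|_2 \le \big( 4D/|\Theta_{p,s}| \big)^{\frac12} \|\xi\|_2.
\end{equation}

Let $U = Q_0 + (2,0,\ldots,0)$. Bisecting $D$ times across longest sides, cut $U$ into boxes $U_\eps$ labelled by $\eps \in \{\pm 1\}^D$. Choose $0 \le b_\eps \le 1_{U_\eps}$ with $\int b_\eps \ge \frac{23}{24} 2^{-D}$ and $\mathrm{Lip}(b_\eps) \lesssim 2^D$. Define
$$K_2(x,y) = e_{00} \otimes \sum_p \frac{c_p}{p} \sum_{s=1}^p \sum_{\eps \in \{\pm 1\}^D} b_\eps(x) \, A_{p,s} \big( H_j R_D(\cdot,y) \big)(\eps).$$
By \eqref{rieszb} and Lemma \ref{model} iv), the integrals $\int \|K_2\| \, dx$ and $\int \|K_2\| \, dy$ are at most $4 \sum_p c_p \le 4$. Schur's test gives $L_2$-boundedness for both actions. The same estimates give
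$$\int \|K_2(x,y) - K_2(x,y')\| \, dx \lesssim \sum_p c_p \min \big( 1, |y-y'|/t_p \big),$$
and likewise for $K_2^\top$. As $K_2$ is supported in $U \times Q_0$, only pairs with $|y-y'| \lesssim t$ contribute to $\delta_{K_2}(t)$ and $\delta_{K_2^\top}(t)$. By \eqref{cp}, both are $\lesssim \omega(t)$.

Let $T$ have the kernel $K_1 + K_2$. We claim that no splitting of $F$ satisfies
$$\|T_r F_r\|_{1,\infty} + \|T_c F_c\|_{1,\infty} \le C.$$
Suppose that one does. Restriction to $Q_0$ gives \eqref{hyp}. By \eqref{sample}, the $(0,0)$ entry of $T_c F_c$ on $U$ is
$$Y = \sum_p \frac{c_p}{p} \sum_{s=1}^p \sum_\eps b_\eps \, A_{p,s}(H_j g^\infty)(\eps),$$
and $\|Y\|_{1,\infty} \le C$. By Lemma \ref{key} i), the right support of $A_{p,s}(H_j(g^\infty - g^s))$ has trace at most
$$|\Theta_{p,s}| \, DB/L_s \le 2DB \, 2^{-p/2}.$$
Regard this support as a function on $U$ which is constant on each $U_\eps$. Let $e$ be the infimum of $\chi_{[0,48C]}(|Y|)$ and of the complements of all these supports. If $p_0$ is large, then
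$$\varphi(1_U - e) \le \frac1{48} + \sum_{p \ge p_0} 2p^3 dB \, 2^{-p/2} \le \frac1{24}, \qquad |\varphi(Ye)| \le 48C.$$

For each $p$, put $\xi_p(\eps) = 2^D \int b_\eps e \, dx$ and $a_p = \mathbb{E} \xi_p$. Then $0 \le \xi_p \le \1$ and $\tr(\1 - a_p) \le \frac1{12}$. By the choice of $e$,
$$\varphi(Ye) = \sum_p \frac{c_p}{p} \sum_{s=1}^p \tr \big( H_j g^s \, A_{p,s} \xi_p \big).$$
The trace on the right equals
$$\tr(H_j g^{s-1} a_p) + \tr \big( H_j (g^s - g^{s-1}) A_{p,s} \xi_p \big) + \tr \big( H_j g^{s-1} (A_{p,s} \xi_p - a_p) \big).$$
By Lemma \ref{key} i) and \eqref{gap}, the last term is
$$O \big( (DBL_{s-1})^{\frac12} (D/|\Theta_{p,s}|)^{\frac12} \big) = O \big( D \sqrt B \, 2^{-p/4} \big).$$
The first two terms, averaged over $s$, are controlled by \eqref{summary}. So for $p_0$ large,
$$\operatorname{Re} \varphi(Ye) \le - \frac16 \sum_p c_p p^2 = -50C.$$
This contradiction proves the claim.

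Finally, let $K^{(l)}$ and $F^{(l)}$ be the kernel and the function obtained for $C = 4^l$. The block diagonal kernel $\bigoplus_{l \ge 1} 2^{-l} K^{(l)}$ defines a noncommuting CZO, and a dimensional multiple of it has $\delta_K, \delta_{K^\top} \le \omega$. Compressing any splitting of $F^{(l)}$ to the $l$-th block shows that the constant in \eqref{W} is $\gtrsim 2^l$ for every $l$. \qed

\subsection{Proof of Theorem B ii)}

For small $u$, each $l \ge 0$ with $2^l \le u^{-1/2}$ satisfies $2^l u \in (t_{p+1},t_p]$ for some $p$ with $p^2 \gtrsim d^{-1} \log \frac1u$. Since $\int \log^2 \frac1u \, d\nu = \infty$, it follows that
$$\sum_{p \ge p_0} \sum_{l \ge 0} p^2 \, \nu \big( (2^{-l} t_{p+1}, 2^{-l} t_p] \big) = \infty$$
for every $p_0$. Let $\lambda = c_1 C$, where $c_1$ is a dimensional constant fixed below, and take $p_0^2 \ge 13 \lambda$. Choose finitely many coefficients $0 \le c_{p,l} \le \nu((2^{-l} t_{p+1}, 2^{-l} t_p])$, with $p \ge p_0$, such that $\sum c_{p,l} p^2 = 13 \lambda$. Then
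\begin{equation} \label{cpl}
\sum_{p,l} c_{p,l} \le 1, \qquad \sum_p c_{p,l} \min(1, 2^l t/t_p) \le \omega(t) \quad \mbox{for each } l.
\end{equation}
Choose $N$ as before. Let $\beta \ge 0$ be smooth and supported in $\{ 2n \le |x| \le 4n \}$, with $\int \beta = 1$, and put $\beta_l(x) = 2^{-ln} \beta(2^{-l} x)$. Let $V$ be the set of integer points in a cube so large that, for the $l$ that occur, all the functions $\beta_l(\cdot - z)$, $z \in V$, are supported in one set of measure at most $2|V|$. This determines $F$.

Consider any splitting $F = F_r + F_c$. If \eqref{hyp} fails, then $T^1$ is the operator we want. Otherwise Lemma \ref{key} applies. Let $\1 - w_{p,s}$ be the left support of $g^\infty - g^s$, and define
\begin{align*}
\Phi_{p,z}(y) &= \frac1p \sum_{s=1}^p \mathbb{E} \big[ H_j \, w_{p,s}(\cdot,z) \, R_D(\cdot,y) \big], \\
K_3(x,y) &= e_{00} \otimes \sum_{p,l} c_{p,l} \sum_{z \in V} \beta_l(x-z) \, \Phi_{p,z}(y-z).
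\end{align*}
By \eqref{rieszb}, $\Phi_{p,z}$ is supported in $Q_0$, is bounded by $4$ and has Lipschitz constant $\lesssim 1/t_p$. Schur's test and \eqref{cpl} show that the associated pair $T^3$ has $\|T^3\| \lesssim 1$.

Only boundedly many $l$ contribute to $K_3(x,y)$, namely those with $2^l \approx |x-y|$. Hence $\|K_3(x,y)\| \lesssim |x-y|^{-n}$. Now let $t \le \frac12$. Moving $y$ by $t|x-y|$ changes $K_3$ by at most a constant times
$$|x-y|^{-n} \sum_{2^l \approx |x-y|} \sum_p c_{p,l} \min(1, 2^l t/t_p) \lesssim \omega(t) |x-y|^{-n}.$$
Moving $x$ by the same amount changes it by $O(t|x-y|^{-n})$, and $t \le \omega(t)$. So $K_3$ is an $\omega$-kernel up to a constant.

Suppose that $\|T_c^3 F_c\|_{1,\infty} \le C|V|$. Let $Y$ be the $(0,0)$ entry of $T_c^3 F_c$, and let $e = \chi_{[0,\lambda]}(|Y|)$. Then $|\varphi(Ye)| \le 2 \lambda |V|$ and $\varphi(\1 - e) \le |V|/c_1$. Put $a_l(z) = \int \beta_l(x-z) e(x) \, dx$. Since $\sum_z \beta_l(x-z) \lesssim 1$, we can fix $c_1$ so that $\tr(\1 - a_l) \le \frac1{12}$. By \eqref{sample} and the identity $w_{p,s} g^\infty = w_{p,s} g^s$,
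$$\frac{\varphi(Ye)}{|V|} = \sum_{p,l} \frac{c_{p,l}}{p} \sum_{s=1}^p \tr(H_j w_{p,s} g^s a_l).$$
The trace on the right equals
$$\tr(H_j g^{s-1} a_l) + \tr \big( H_j w_{p,s} (g^s - g^{s-1}) a_l \big) - \tr \big( H_j (\1 - w_{p,s}) g^{s-1} a_l \big).$$
By Lemma \ref{key} i), the last term is at most $2 (DB/L_s)^{1/2} (2DBL_{s-1})^{1/2} \lesssim DB \, 2^{-p/2}$ in modulus. For $p_0$ large, \eqref{summary} gives $\operatorname{Re} \varphi(Ye) \le - \frac{13}{6} \lambda |V|$, which is a contradiction. Hence $\|T_c^3 F_c\|_{1,\infty} > C \|F\|_1$. \qed

\begin{remark}
Problem 2 of \cite{HLMP} asks for a row/column Calder\'on-Zygmund decomposition whose bad part is summable in $L_1$. This would be a splitting such that, for each $\lambda$, we have $f_c = g + \sum_Q b_Q$ with $b_Q = b_Q(1_Q \otimes e_Q)$, $\int b_Q = 0$ and
$$\frac1\lambda \|g\|_2^2 + \sum_Q \|b_Q\|_1 + \lambda \sum_Q |Q| \tau(e_Q) \lesssim \|f\|_1,$$
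and similarly for $f_r$. The argument of Section 2, with a fixed dilation of the cubes, would then give \eqref{W} under H\"ormander's condition. By Theorem B i), no such decomposition exists.
\end{remark}

\section{Proof of Theorem C}

Both parts follow from one lemma, which we state for columns. The row version is symmetric.

\begin{lemma} \label{abstract}
Let $f_c$ be given by Proposition \ref{gundy}, and let $T_c$ have norm at most $A$ on $L_2(\A)$. Suppose that for every $k$ and every $u = \Delta_k u \in L_2(\A)$,
\begin{itemize}
\item[i)] $\|T_c u\|_1 \le A \|u\|_1$,
\item[ii)] $T_c(u) e = 0$ for each projection $e \in \A_{k-2}$ with $ue = 0$.
\end{itemize}
Then $\|T_c f_c\|_{1,\infty} \lesssim A \|f\|_1$.
\end{lemma}

\begin{proof}
Normalize $A = \|f\|_1 = 1$. Given $\ell$, write $f_c = \alpha + \beta + \gamma$ as in Proposition \ref{gundy}. Then $\|T_c \alpha\|_2^2 \lesssim 2^\ell$, and i) gives $\|T_c \beta\|_1 \lesssim 1$. By ii), $T_c(d\gamma_k) w_{k-2}^\ell = 0$ for all $k$, so that $T_c(\gamma) w_\infty^\ell = 0$. Now apply \eqref{wtrace} and \eqref{crit}.
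\end{proof}

\subsection{Martingale transforms and paraproducts}

Let $u = \Delta_k u$. For martingale transforms, $M_\xi^c u = \xi_{k-1} u$, so ii) is clear. If $u \in L_1$, polar decomposition gives $u = u_1 u_2$ with $u_1 = \Delta_k u_1$ and $\|u_1\|_2 \|u_2\|_2 = \|u\|_1$ as follows. Let $u_2 = (\E_{k-1} |u|)^{1/2}$ if $\xi_{k-1}$ is only known to act boundedly on differences; however, this factorization is not needed under the usual normalization of martingale transforms, which we adopt: as in \cite{HLMP}, an $L_2$-bounded transform means one with $\sup_k \|\xi_k\|_\infty < \infty$, and $\|T\|$ in Theorem C i) denotes this supremum. Then $\|M_\xi^c u\|_1 \le \|T\| \|u\|_1$ and $\|M_\xi^c\|_{L_2 \to L_2} \le \|T\|$ follow directly from H\"older's inequality and orthogonality.

For paraproducts, $\Pi_\rho^c u = \sum_{l > k} d\rho_l \, u$, which gives ii). If $u \in L_1$, write $u = u_1 u_2$ with $u_1, u_2 \in L_2(\A_k)$ and $\|u_1\|_2 \|u_2\|_2 = \|u\|_1$. Since $\sum_{l > k} d\rho_l \, u_1 = (\mathrm{id} - \E_k) \Pi_\rho^c u_1$, we obtain
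$$\|\Pi_\rho^c u\|_1 \le \big\| (\mathrm{id} - \E_k) \Pi_\rho^c u_1 \big\|_2 \|u_2\|_2 \le \|T\| \, \|u\|_1.$$
Lemma \ref{abstract} now gives Theorem C i). \qed

\subsection{Haar shifts}

Apply Proposition \ref{gundy} to the filtration whose $k$-th algebra is the dyadic algebra of generation $k(s+1)$. Write $T_c = \sum_Q T_Q$. Its norm on $L_2(\A)$ is $\lesssim 1$ by \cite[Lemma 2.1]{HLMP}.

Let $u$ be a $k$-th martingale difference for this coarser filtration. For $Q \in \Q_i$, the operator $T_Q$ only sees the dyadic martingale difference of index $i+s+1$. Thus $T_Q u = 0$ unless
$$(k-2)(s+1) < i \le (k-1)(s+1).$$
The kernel of $T_Q$ is supported in $Q \times Q$ and has norm $\lesssim 1/|Q|$. So each of these $s+1$ generations acts boundedly on $L_1(\A)$, and $\|T_c u\|_1 \lesssim (s+1) \|u\|_1$. A projection $e$ in the $(k-2)$-th algebra is constant on all the cubes $Q$ involved, so that $T_c(u) e = T_c(ue)$. Lemma \ref{abstract} applies with $A \approx s+1$, and Theorem C ii) follows. \qed

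\section*{Appendix. Open problems}

\subsection*{A.1. Pointwise bounded kernels}

The averages $A_{p,s}$ in Theorem B i) are taken over sparse sets, which is why that kernel is not dominated by $|x-y|^{-n}$. Theorem B ii) has pointwise bounded kernels, but it only excludes splittings which are independent of the operator.

\vskip3pt

\noindent \textbf{Problem 1.} Suppose that $K$ satisfies H\"ormander's condition and also $\|K(x,y)\|_\M \lesssim |x-y|^{-n}$. Does \eqref{W} hold with a splitting that depends on $T$?

\vskip3pt

A positive answer would include weak type $(1,1)$ for scalar nonconvolution kernels of this kind, a case left open in \cite{HWWX}.

\subsection*{A.2. Haar shifts}

We have no lower bound matching Theorem C ii).

\vskip3pt

\noindent \textbf{Problem 2.} What is the optimal growth in $s$ of the constant in \eqref{W} for cancellative Haar shifts?

\end{document}
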